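# Eight lines that no Cremona transformation contracts

Claude

*Autonomous unpublished manuscript*

**Abstract.** An irreducible plane curve can be contracted by a Cremona transformation if and only if its logarithmic Kodaira dimension is −∞. Calabri and Ciliberto asked whether this holds for all reduced curves. We show that it holds for curves with at most seven components and fails for the MacLane arrangement of eight lines. Up to Cremona equivalence, this is the only exception with eight components. For any number of components, contractibility is detected by the decomposition group. We give generators for the decomposition group of the MacLane arrangement, and we construct a curve of Kodaira dimension −∞ whose decomposition group is finite.

## 1. Introduction

We work over ℂ. Let C ⊂ ℙ² be a reduced curve.

- C is *contractible* if some Cremona transformation contracts every component of C to a point.
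- κ(C) is the Iitaka dimension of K_S + C̃, where S → ℙ² is a sequence of blow-ups making the strict transform C̃ smooth.
- The *decomposition group* Dec(C) consists of the Cremona transformations that permute the components of C birationally.
- Two curves are *Cremona equivalent* if a Cremona transformation induces a bijection between their components.

Hedén and Zimmermann [HZ] found generators for the decomposition group of a line, answering a question from [BPV]. Their theorem covers every irreducible curve with κ = −∞, because by the classical theorem usually named after Coolidge such a curve is Cremona equivalent to a line. We study the reducible curves with κ = −∞.

A contractible curve always has κ = −∞. Calabri and Ciliberto asked about the converse ([CC1, Introduction], [CC2, Problem 1]).

> **Problem.** Is every reduced plane curve with κ(C) = −∞ contractible?

### Previous results

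The question goes back to Castelnuovo and Enriques, who claimed in 1900 that a reduced curve is contractible if all the systems |C̃ + mK_S|, m ≥ 1, are empty. This is true for irreducible curves, with a sharper form due to Kumar and Murthy [KuM]. For reducible curves that condition does not even imply κ = −∞, and the Problem is the corrected form of their claim. See [CC1] for the history.

The answer was known to be positive in the following cases:

- curves with at most two components (Iitaka [Ii]);
- unions of at least twelve lines [CC1];
- curves that become a connected divisor D with κ(K_S + D) = −∞ on some smooth model S [CC2].

The paper [CC2] also treats some disconnected divisors, and identifies del Pezzo surfaces of Picard rank one as the main remaining difficulty. For irreducible surfaces in ℙ³, Mella [Me] showed that negative Kodaira dimension does not imply Cremona equivalence to a plane.

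### New results

The *MacLane arrangement* is the union of eight lines

$$M:\quad (x^3-z^3)(y^3-z^3)(x^2+xy+y^2)=0 .$$

**Theorem A.** *We have κ(M) = −∞, and M is not contractible.*

**Theorem B.** *Let C be a reduced plane curve with at most eight irreducible components, of arbitrary degrees. Then C is contractible if and only if κ(C) = −∞ and C is not Cremona equivalent to M. The Problem has a positive answer for all curves with r components if and only if r ≤ 7.*

An unpublished case analysis of unions of at most eight lines is reported in [CC1] to have found no counterexample. Theorem A shows that there is one.

For any number of components, the decomposition group provides a criterion.

**Theorem C.** *Let C be a reduced plane curve.*

1. *C is contractible if and only if Dec(C) contains an algebraic subgroup 𝔾ₐ or 𝔾ₘ.*
2. *If κ(C) = −∞ and C is not contractible, then a birational map contracts C to points of a klt del Pezzo surface X with ρ(X) = 1 and α(X) ≥ 1.*

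Here α(X) ≥ 1 means that (X,Δ) is log canonical for every effective ℚ-divisor Δ ≡ −K_X.

**Theorem D.**

1. *Dec(M) is generated by its linear elements, the standard quadratic involution σ, and the Geiser involutions γ_q constructed in §4.*
2. *There is a plane curve with twelve components and κ = −∞ whose decomposition group is finite.*

Part 2 gives a second counterexample to the Problem, whose proof is independent of Theorem A. We do not classify the counterexamples with nine or more components.

### Method

The eight lines of M are the exceptional curves of the del Pezzo surface of degree one with four A₂ points. We prove that this surface, together with these curves, is birationally rigid, adapting the Segre–Manin argument for cubic surfaces over non-closed fields [Ma].

This surface is known to contain no cylinder [CPW], but that alone is not enough. The surfaces of types 2D₄ and 2A₁+2A₃ contain no cylinder either, yet their exceptional curves are contractible by Theorem B.

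The positive results use a theorem of Miyanishi and Tsunoda and the idea of a "tiger" from Keel and McKernan [KeM]. We freely use the log minimal model program (MMP) for surfaces [KoM], including abundance, and standard facts on weak del Pezzo surfaces [Do, Ch. 8].

## 2. Configurations and rational pencils

Let 𝒦 = ℂ(ℙ²). A *configuration* 𝒟 is a finite set of divisorial valuations of 𝒦. On a normal projective model of 𝒦, each member of 𝒟 is either a curve or *exceptional*, meaning centred at a point.

We call 𝒟 contractible if all its members are exceptional over some model isomorphic to ℙ². We define κ(𝒟) on any smooth model where the members are disjoint smooth curves. The group Dec(𝒟) is the stabiliser of 𝒟 in the Cremona group.

**Lemma 2.1.** *Every finite subset of a smooth projective rational surface lies in an open subset isomorphic to 𝔸².*

*Proof.* For ℙ², remove a general line. For a Hirzebruch surface, remove a general fibre, and then a general constant section of the remaining 𝔸¹ × ℙ¹. The property passes to blow-ups, because the blow-up of 𝔸² at a point, minus the strict transform of a general line through that point, is 𝔸². ∎

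Choosing a point on each member of 𝒟 shows that every configuration is the set of components of a curve on some model ℙ². Applying the lemma to the centres of the members shows that allowing any smooth projective model in the definition of contractibility gives the same notion.

A *rational pencil* is a subfield ℂ(t) ⊂ 𝒦 such that 𝒦 = ℂ(t,y) for some y. By Tsen's theorem, every ℙ¹-fibration of a model gives one. A divisorial valuation is *vertical* if it is non-trivial on ℂ(t), and *horizontal* otherwise. The horizontal ones are the closed points of the projective line over ℂ(t). Their degree is their intersection number with a general fibre.

**Proposition 2.2.** *The following are equivalent.*

(a) *𝒟 is contractible.*

(b) *For some rational pencil, all members of 𝒟 are vertical.*

(c) *For some rational pencil, the horizontal members of 𝒟 are rational curves of total degree at most 2.*

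(d) *Dec(𝒟) contains an algebraic subgroup 𝔾ₐ or 𝔾ₘ.*

When the horizontal members are sections, (c) ⇒ (a) is essentially in [CC2].

*Proof.* We start with an observation. Given finitely many vertical valuations of ℂ(t,y), choose t so that they lie over finite points tᵢ. Put

$$y'=y\prod_i(t-t_i)^k .$$

For k ≫ 0, each of these valuations ν satisfies ν(y′) > 0.

**(a) ⇔ (b).** Given (a), take the pencil of lines through a general point. Given (b), the observation shows that every member of 𝒟 is centred at a point (tᵢ,0) of the (t,y′)-plane.

**(b) ⇔ (c).** One direction is trivial, so assume (c).

Suppose first that the horizontal members are sections. Choose y so that they are among y = 0 and y = ∞. By the observation, ν(y′) ≠ 0 for every ν ∈ 𝒟. So all members are vertical for the rational pencil ℂ(y′).

Otherwise there is a single horizontal member B, a rational curve of degree 2. Put the two branch points of B → ℙ¹ at t = 0, ∞. After completing a square and rescaling, we may write 𝒦 = ℂ(t,s) with B = {s² = t}.

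Let tᵢ be the distinct points of ℂ* that lie under vertical members of 𝒟, and choose uᵢ with uᵢ² = tᵢ. In 𝒦(u), where u² = t, put

$$y=\frac{s-u}{s+u}\prod_i\Big(\frac{u-u_i}{u+u_i}\Big)^k,\qquad w=y+y^{-1},\qquad v=u\,(y-y^{-1}).$$

Then 𝒦(u) = ℂ(u,y), and its Galois involution over 𝒦 is (u,y) ↦ (−u,1/y). Hence w,v ∈ 𝒦. Since ℂ(u,y) has degree at most 2 over ℂ(w,v), we get 𝒦 = ℂ(w,v).

A member of 𝒟 over tᵢ has an extension to 𝒦(u) that is positive on u − uᵢ. For k ≫ 0 this extension is positive on y, so w has a pole along that member. The function w also has a pole along B.

Thus a member ν that is horizontal for the pencil ℂ(w) lies over t = 0 or t = ∞. The identity v² = t(w² − 4) then gives ν(v) ≠ 0. So ν is one of the sections v = 0, v = ∞, and we are in the previous case.

**(a) ⇒ (d).** Choose affine coordinates in which the centres of the members are points (xᵢ,yᵢ). Consider the 𝔾ₐ-action

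$$(x,y)\mapsto \Big(x,\;y+c\prod_i(x-x_i)^k\Big).$$

An automorphism that equals the identity to sufficiently high order at a point lifts through a given finite sequence of blow-ups over that point, preserving each exceptional curve. So this action preserves 𝒟 for k ≫ 0.

**(d) ⇒ (c).** By Rosenlicht's cross-section theorem and Lüroth's theorem, 𝒦 = ℂ(t,y), where the group fixes t and acts on y by translations or by scalings. The group is divisible, so it fixes each member of 𝒟. The only possible invariant horizontal valuations are y = 0 and y = ∞. ∎

This proves Theorem C(1).

## 3. A Noether–Fano lemma

In this section X is a klt del Pezzo surface with ρ(X) = 1. Let f : Y → X be a resolution and let 𝒟 be the set of its exceptional curves. Put N = f\*(−K_X). We also write N for its pull-back to higher models.

The class N is nef and orthogonal to the members of 𝒟, and K·N = −N² < 0 on every model above Y. Therefore

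$$\kappa(\mathcal D)=-\infty. \tag{1}$$

Let H be a general member of a *mobile* linear system on Y, that is, one of positive dimension without fixed components. Define its *degree* as n = (H·N)/N². It is positive by the Hodge index theorem.

Since N and the members of 𝒟 form a basis of Pic(Y) ⊗ ℚ, there are unique rational numbers c_D such that

$$\Theta:=\frac1nH+\sum_{D\in\mathcal D}c_DD\equiv-K_Y .$$

Let Θ⁺ be obtained from Θ by deleting the terms with negative coefficient. A *maximal point* is a base point q ∈ Y of the system with mult_q Θ⁺ > 1.

**Lemma 3.1.** *Suppose the system has no maximal point.*

(i) *It is not a rational pencil for which all members of 𝒟 are vertical.*

(ii) *If it is the strict transform of a very ample system |−kK_X| under φ⁻¹, with φ ∈ Dec(𝒟), then φ is an automorphism of X.*

*Proof.* Let π : W → Y blow up the base points, including the infinitely near ones, and let ℰⱼ be the total exceptional divisors. Let μⱼ be the multiplicity of the strict transform of Θ⁺ at the j-th point. Multiplicities of strict transforms do not increase under blowing up, so μⱼ ≤ 1. Writing a subscript W for strict transforms, we have

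$$K_W+\Theta^+_W\equiv\pi^*(\Theta^+-\Theta)+\sum_j(1-\mu_j)\mathcal E_j ,$$

and the right side is effective.

The divisor H_W is nef. In the situations of both (i) and (ii) it is orthogonal to the members of 𝒟. Hence

$$K_W\cdot H_W+\tfrac1nH_W^2\ge0. \tag{2}$$

For a rational pencil the left side equals −2. This proves (i).

In (ii), the map φfπ : W → X is a morphism, and H_W ≡ kN′, where N′ is the pull-back of −K_X by this morphism. We have N′² = N² and K_W·N′ = −N², so (2) gives n ≤ k. Since n = k(N·N′)/N², we obtain N·N′ ≤ N². The Hodge index theorem forces N ≡ N′. The two birational morphisms W → X therefore contract the same curves, so φ is an automorphism. ∎

## 4. The MacLane arrangement

### The surface Y

Let ω be a primitive cube root of unity, and let ζ, ζ′ range over the cube roots of unity. The arrangement M has eight triple points:

$$(1:0:0),\qquad(0:1:0),\qquad(\zeta:\zeta':1)\ \text{ with }\zeta\ne\zeta' .$$

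Together with o = (1:−1:0), they are the nine base points of the pencil of cubics

$$T_\lambda:\quad xy(x+y)+z^3-\lambda z(x^2+xy+y^2)=0 .$$

This is the Hesse pencil in suitable coordinates. It contains the four triangles

$$T_\infty:\ z(x^2+xy+y^2)=0,\qquad T_\zeta:\ (x+y+\zeta z)(x-\zeta z)(y-\zeta z)=0 .$$

Write them as Zᵢ + Aᵢ + Bᵢ for i = 1,…,4, where Zᵢ is the side through o. The components of M are the lines Aᵢ and Bᵢ.

Let Y be the blow-up of the eight triple points. Then N = −K_Y is nef and N² = 1. On Y, each triangle is an anticanonical cycle with

$$Z_i^2=-1,\qquad A_i^2=B_i^2=-2,$$

and distinct triangles meet only at o. Since ρ(Y) = 9, the eight curves Aᵢ, Bᵢ are the only curves orthogonal to N. Contracting them gives a del Pezzo surface X with ρ(X) = 1 and four A₂ points. We are in the setting of §3, so κ(M) = −∞ by (1).

From now on we write T_∞ = Z + A + B. Thus Z = {z = 0} and A ∩ B = (0:0:1).

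### Three kinds of elements of Dec(M)

**Linear maps.** The linear symmetries of M act transitively on its eight lines. Indeed, x ↔ y exchanges A and B, and z ↦ ωz permutes the three triangles T_ζ cyclically. It remains to move T_∞.

Put s = x + y and d = x − y. Then T_λ has equation P − λQ = 0, where

$$P=s^3-sd^2+4z^3,\qquad Q=z(3s^2+d^2).$$

The substitution (s,d,z) ↦ (s − 2z, √−3·d, −s − z) fixes o. It sends P to −3(P + 2Q) and Q to −3(P − Q). So it exchanges T_∞ with T₁ and exchanges the other two triangles. In particular it preserves M.

**The quadratic involution.** The map σ(x:y:z) = (yz:xz:xy) permutes the eight lines and the six points (ζ:ζ′:1). It therefore lifts to an automorphism of the blow-up of Y at A ∩ B. This automorphism preserves A + B and exchanges Z with the new exceptional curve G. On that surface,

$$N\sim A+B+Z+2G,\qquad\sigma^*N\sim A+B+2Z+G. \tag{3}$$

**Geiser involutions.** Let q be a point of A ∖ (B ∪ Z) on Y. Blow up q, with exceptional curve F, and then contract Z and B in that order. Call the resulting smooth surface S_q.

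The image Ā of A is an irreducible nodal anticanonical curve with Ā² = 2. So S_q is a weak del Pezzo surface of degree 2. Its (−2)-curves are the irreducible curves disjoint from Ā. They include the six lines of M other than A and B. We call q *admissible* if there are no others.

Let q be admissible, and let γ_q ∈ Aut(S_q) be the involution of the anticanonical double cover S_q → ℙ². It permutes the six (−2)-curves and preserves Ā. Hence it fixes the node of Ā, whose blow-up is B. Therefore γ_q ∈ Dec(M).

The curve F maps onto a line in ℙ². So −K − F − γ_q(F) is equivalent to a combination of (−2)-curves. This class is orthogonal to all the (−2)-curves, so the combination is zero. Thus

$$\gamma_q(F)\sim-K_{S_q}-F. \tag{4}$$

### Lowering the degree

Let 𝒢 ⊂ Dec(M) be the group generated by the linear symmetries, σ, and the γ_q with q admissible.

**Lemma 4.1.** *If a mobile system on Y has a maximal point, then its image under some element of 𝒢 has smaller degree.*

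*Proof.* Write

$$H\equiv nN-\sum_i(a_iA_i+b_iB_i).$$

The numbers H·Aᵢ = 2aᵢ − bᵢ and H·Bᵢ = 2bᵢ − aᵢ are non-negative, so aᵢ, bᵢ ≥ 0. Hence

$$\Theta^+=\Theta=\frac1n\Big(H+\sum_i(a_iA_i+b_iB_i)\Big).$$

Let a and b be the coefficients of A and B. On Y we have

$$H\cdot A=2a-b,\qquad H\cdot B=2b-a,\qquad H\cdot Z=n-a-b. \tag{5}$$

Let q be a maximal point and put m = mult_q H. Since m² ≤ H² ≤ n², the point q lies on one of the eight curves. After a linear symmetry, we may assume q ∈ A.

*Case 1: q = A ∩ B.* Then a + b + m > n. By (3), σ\*N ∼ N + Z − G. By (5), the image of the system under σ has degree

$$n+(n-a-b)-m<n .$$

*Case 2: q ∉ B.* Then a + m > n. If q lay on Z, we would have m ≤ H·Z ≤ n − a. So q ∉ Z.

We claim that q is admissible. Otherwise there is an irreducible curve R on Y, different from the eight, whose strict transform on the blow-up of q is disjoint from those of A, B and Z. Put μ = mult_q R. Then R·A = μ and R·B = R·Z = 0, so N·R = μ. As R is not one of the eight curves, μ > 0. But then

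$$m\mu\le H\cdot R\le(n-a)\mu,$$

which contradicts a + m > n. This proves the claim.

Let V be the blow-up of Y at q and at A ∩ B. It is also obtained from S_q by blowing up the node of Ā, and then the two points where the exceptional curve B meets A. So γ = γ_q lifts to an automorphism of V that preserves A, B and the set {Z,G}. By (3), on V we have

$$N\sim A+B+Z+2G+F,\qquad\sigma^*N\sim A+B+2Z+G+F .$$

Put ψ = γ if γ preserves Z, and ψ = σγ otherwise. In both cases

$$\psi^*N\sim N-F+\gamma(F).$$

The pull-back of the anticanonical class of S_q to V is A + 2B + 3Z + 3G. This is the total transform of the divisor A + 2B + 3Z on Y, minus F. By (5), its intersection number with the strict transform H_V is 3n − 3a − m. By (4), we get H_V·γ(F) = 3n − 3a − 2m. So the image of the system under ψ has degree

$$H_V\cdot\psi^*N=n-3(a+m-n)<n .\qquad∎$$

**Proof of Theorem A.** We have seen that κ(M) = −∞. Suppose M is contractible. By Proposition 2.2, there is a rational pencil for which all eight lines are vertical. Degrees are positive integers, since N² = 1, so we may choose such a pencil of minimal degree.

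By Lemma 3.1(i), it has a maximal point. By Lemma 4.1, an element of Dec(M) sends it to a rational pencil of smaller degree. The eight lines are still vertical for this pencil, which is a contradiction. ∎

**Proof of Theorem D(1).** Let φ ∈ Dec(M). Apply Lemma 4.1 repeatedly to the system in Lemma 3.1(ii), until it has no maximal point. After composing φ with an element of 𝒢, we obtain an automorphism of X, and hence of its minimal resolution Y.

This automorphism fixes the base point o of |−K_Y|, so it lifts to the Hesse elliptic surface. That surface has exactly nine sections, namely the exceptional curves over the nine base points. The automorphism therefore permutes the eight exceptional curves of Y → ℙ², so it is linear. ∎

## 5. Curves with at most eight components

We use the following theorem of Miyanishi and Tsunoda ([MT], [Mi, Ch. 2, Thm. 5.1.2]; see also [PP1]).

**Theorem 5.1.** *Let (X,B) be a projective dlt surface pair with B ≠ 0 reduced, ρ(X) = 1, and −(K_X + B) ample. Then X° = X_reg ∖ B is affine-ruled or has a Platonic 𝔾ₘ-fibration. In particular, there are a resolution V → X that is an isomorphism over X°, and a ℙ¹-fibration of V, for which V ∖ X° has at most two horizontal components, each a section.*

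We say that a pair (X,B) *carries* 𝒟 if each member of 𝒟 is a component of B or is exceptional over X.

**Lemma 5.2.** *Let X be a normal ℚ-factorial projective model of 𝒦, and let B be a reduced divisor such that (X,B) carries 𝒟. Then 𝒟 is contractible in each of the following cases.*

(i) *X has a ℙ¹-fibration whose general fibre F satisfies (K_X + B)·F < 0.*

(ii) *ρ(X) = 1, B ≠ 0, and −(K_X + B) is ample.*

*Proof.* In case (i) we have B·F ≤ 1, and the members exceptional over X are vertical. So Proposition 2.2(c) holds.

In case (ii), suppose first that (X,B) is dlt, and take V as in Theorem 5.1. Each member of 𝒟 is a component of V ∖ X° or is exceptional over V. So again Proposition 2.2(c) holds.

In general, take a log resolution V → X, and let T be the sum of the strict transform of B and all exceptional curves. The divisor K_V + T is not pseudo-effective, since it pushes forward to K_X + B. So the (K_V + T)-MMP ends with a Mori fibre space (X′,B′), which is dlt and carries 𝒟.

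The divisor T supports the pull-back of the ample divisor B, so it is not negative definite. Hence B′ ≠ 0, and one of the two cases already treated applies. ∎

The next proposition contains Theorem C(2).

**Proposition 5.3.** *Suppose that κ(𝒟) = −∞ and 𝒟 is not contractible. Then there is a klt del Pezzo model X with ρ(X) = 1 such that:*

1. *all members of 𝒟 are exceptional over X;*
2. *all exceptional curves of the minimal resolution of X belong to 𝒟;*
3. *α(X) ≥ 1.*

*Proof.* Take a smooth model S on which the members of 𝒟 are disjoint smooth curves, with sum D. Since κ(𝒟) = −∞, the (K_S + D)-MMP g : S → X ends with a Mori fibre space. By Lemma 5.2, ρ(X) = 1 and g contracts all of D. So X is a klt del Pezzo surface, and property 1 holds.

Because g is a composition of (K_S + D)-negative contractions, we have K_S + D = g\*K_X + E′, where every g-exceptional curve has positive coefficient in E′. So a g-exceptional curve outside D has positive discrepancy over X. The exceptional curves of the minimal resolution appear on S and have non-positive discrepancy. This gives property 2.

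Suppose property 3 fails. Then there are c < 1 and an effective ℚ-divisor Δ ≡ −cK_X such that (X,Δ) is log canonical but not klt.

If a curve B has coefficient 1 in Δ, then −(K_X + B) is ample. This contradicts Lemma 5.2(ii).

Otherwise, some exceptional divisor E has discrepancy −1 for (X,Δ). Since X has rational singularities, there is a projective birational morphism h : X′ → X, with X′ normal and ℚ-factorial, whose only exceptional curve is E. Let Δ′ be the strict transform of Δ. The pair (X′, E + Δ′) is log canonical, and

$$-(K_{X'}+E+\Delta')\equiv(1-c)\,h^*(-K_X).$$

The cone of curves of X′ has two extremal rays, and this class is positive on the ray not spanned by E. So that ray can be contracted.

If its contraction is a fibration, then (X′,E) satisfies Lemma 5.2(i). If it is a birational morphism X′ → X₁, then the image E₁ of E is a curve and ρ(X₁) = 1. The divisor −(K + E₁) on X₁ is the push-forward of a big divisor, hence ample. So (X₁,E₁) satisfies Lemma 5.2(ii). In both cases 𝒟 is contractible, a contradiction. ∎

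**Proof of Theorem B.** Let 𝒟 be a non-contractible configuration with κ(𝒟) = −∞ and at most eight members. We show that it is Cremona equivalent to M.

Take X as in Proposition 5.3, and let Y be its minimal resolution, with e exceptional curves. Then e ≤ 8. Also e ≥ 1, since otherwise X = ℙ² and 𝒟 is contractible. We have K_Y² = 9 − e, so Riemann–Roch gives

$$h^0(-K_Y)\ge10-e\ge2. \tag{6}$$

For Γ ∈ |−K_Y|, the pair (Y,Γ) is crepant to its image on X. Since α(X) ≥ 1, it is log canonical. So *every member of |−K_Y| is reduced and has only nodes.*

*Step 1: h⁰(−K_Y − E) ≤ 1 for every exceptional curve E.*

By adjunction, (−K_Y − E)·E = 2. No member of |−K_Y − E| contains E, because anticanonical curves are reduced. A pencil in |−K_Y − E| would therefore cut out a pencil of divisors of degree 2 on E ≅ ℙ¹. Such a pencil contains a divisor 2p. The corresponding anticanonical curve has a singularity at p that is not a node, which is impossible.

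*Step 2: Y is a weak del Pezzo surface of degree 1, and 𝒟 is the set of its eight (−2)-curves.*

If E² ≤ −3, then −K_Y·E < 0, so E is a fixed component of |−K_Y|. Then (6) contradicts Step 1. Hence every exceptional curve is a (−2)-curve, and −K_Y is nef and big.

The restriction of −K_Y to E is now trivial, so h⁰(−K_Y − E) ≥ 9 − e by (6). Step 1 gives e = 8. By Proposition 5.3(2), these eight curves make up 𝒟.

*Step 3: the anticanonical pencil has four singular members, all of them triangles.*

Blow up the base point of |−K_Y|. This gives a rational elliptic surface J with a section, whose fibres are isomorphic to the members of |−K_Y|. So its singular fibres are of type I_k. On Y, a reducible member is a cycle

$$Z+E_1+\dots+E_{k-1},$$

where Z is the (−1)-curve through the base point and the Eⱼ belong to 𝒟. Every member of 𝒟 occurs in exactly one such cycle.

Summing over the singular fibres, we get Σ(k − 1) = 8. The Euler number of J gives Σk = 12. So there are exactly four singular fibres.

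Suppose that one of them has k ≥ 4. Then F = E₁ + 2Z + E_{k−1} is nef, with F² = 0 and K_Y·F = −2. So |F| is a ℙ¹-fibration. Its horizontal members in 𝒟 are the two sections E₂ and E_{k−2} if k ≥ 5, and the rational bisection E₂ if k = 4. By Proposition 2.2, 𝒟 is contractible, a contradiction. So all four fibres have k = 3.

*Step 4: conclusion.*

By Beauville's classification [Be], the Hesse surface is the only elliptic surface over ℙ¹ with a section whose singular fibres are four fibres of type I₃. Translations act transitively on its sections. So Y is isomorphic to the surface of §4, and the isomorphism identifies 𝒟 with the components of M.

Together with Theorem A, this proves the first assertion of Theorem B.

For r > 8, blow up r − 8 further points of the surface Y of §4, and add their exceptional curves to M. The new configuration has κ = −∞ by (1). It is not contractible, because it contains M. By Lemma 2.1 it is the set of components of a plane curve. ∎

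## 6. A finite decomposition group

We now prove Theorem D(2). The surface below is of the kind studied in [PP2] under the name of surfaces having a descendant with elliptic boundary.

### Construction

Start from the rational elliptic surface J with singular fibres I₅, I₅, I₁, I₁ [Be], and contract a section. The resulting surface Y₀ has K² = 1. It contains two A₄-chains of (−2)-curves, and an irreducible nodal anticanonical curve C₁ disjoint from them.

Perform the following blow-ups, keeping the same names for strict transforms.

1. Blow up the node of C₁, with exceptional curve C₄.
2. Blow up the two points of C₁ ∩ C₄, with exceptional curves Z and C₃.
3. Blow up the point C₁ ∩ C₃, with exceptional curve C₂.

We obtain a surface Y with ρ(Y) = 13. It has an anticanonical cycle Z, C₁, C₂, C₃, C₄, with self-intersections −1, −6, −1, −2, −3.

Let 𝒟 consist of C₁,…,C₄ and the eight curves in the A₄-chains. The chain of the Cᵢ blows down to a chain with self-intersections (−4,−2). So contracting 𝒟 gives a klt surface X with ρ(X) = 1, on which −K_X is the class of the image of Z. Its pull-back to Y is

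$$N=Z+\tfrac17(3C_1+11C_2+8C_3+5C_4),\qquad N^2=\tfrac17 .$$

So we are in the setting of §3, and κ(𝒟) = −∞. We have

$$-K_Y\equiv N+\sum_{D\in\mathcal D}(1-\lambda_D)D,$$

where λ_D equals 3/7, 11/7, 8/7, 5/7 on C₁,…,C₄ and equals 1 on the A₄-chains.

### No mobile system has a maximal point

Let u_D be the rational combination of members of 𝒟 with u_D·D = −1 and u_D·D′ = 0 for all other members D′. Intersecting Θ ≡ −K_Y with u_D gives

$$c_D=1-\lambda_D+\frac{H\cdot u_D}{n}.$$

Let q be a base point, of multiplicity m. Let I be the set of members D through q with c_D > 0. It is empty, or consists of one curve, or of two adjacent curves. Put

$$u=\sum_{D\in I}u_D,\qquad w=-u^2,\qquad\varepsilon=1-\sum_{D\in I}(1-\lambda_D).$$

Then

$$\operatorname{mult}_q\Theta^+=1-\varepsilon+\frac{H\cdot u+m}{n}.$$

Blow up q, with exceptional curve F, and let H̃ be the strict transform of H. The classes H̃ − nN and u + F lie in the negative definite space N^⊥. Since H̃² ≥ 0, we have

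$$-(\tilde H-nN)^2\le\frac{n^2}{7},\qquad-(u+F)^2=w+1 .$$

The Cauchy–Schwarz inequality gives

$$H\cdot u+m=(\tilde H-nN)\cdot(u+F)\le n\sqrt{(w+1)/7}.$$

So q is not maximal provided that

$$\varepsilon\ge0\quad\text{and}\quad(7\varepsilon)^2\ge7w+7. \tag{7}$$

If I is empty or lies in an A₄-chain, then ε = 1 and w ∈ {0, 4/5, 6/5, 16/5, 4}. So (7) holds.

For the chain of the Cᵢ, inverting the intersection matrix gives

$$\big(-u_{C_i}\cdot u_{C_j}\big)=\frac17\begin{pmatrix}2&5&3&1\\5&30&18&6\\3&18&15&5\\1&6&5&4\end{pmatrix}.$$

The remaining cases are therefore as follows.

| I | C₁ | C₂ | C₃ | C₄ | C₁, C₂ | C₂, C₃ | C₃, C₄ |
|---|---|---|---|---|---|---|---|
| 7ε | 3 | 11 | 8 | 5 | 7 | 12 | 6 |
| 7w + 7 | 9 | 37 | 22 | 11 | 49 | 88 | 36 |

Condition (7) holds in every column.

### Conclusion

By Lemma 3.1(i) and Proposition 2.2, 𝒟 is not contractible. By Lemma 3.1(ii), every φ ∈ Dec(𝒟) is an automorphism of X. Since φ permutes the exceptional curves of Y → X, it is an automorphism of Y.

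It preserves each Cᵢ, as the weighted dual graph of 𝒟 shows. It therefore preserves the negative curve Z ∼ −K_Y − ΣCᵢ. So it descends to Y₀, and then lifts to an automorphism of J that preserves the chosen section.

Such automorphisms form a finite group. Their image in the automorphism group of the base permutes the four critical values, so it is finite. The kernel consists of automorphisms of the generic elliptic fibre fixing its origin, so it is finite too.

By Lemma 2.1, 𝒟 is the set of components of a plane curve. This proves Theorem D(2). ∎

## References

- [Be] A. Beauville, *Les familles stables de courbes elliptiques sur ℙ¹ admettant quatre fibres singulières*, C. R. Acad. Sci. Paris 294 (1982).
- [BPV] J. Blanc, I. Pan, T. Vust, *On birational transformations of pairs in the complex plane*, Geom. Dedicata 139 (2009).
- [CC1] A. Calabri, C. Ciliberto, *On the Cremona contractibility of unions of lines in the plane*, Kyoto J. Math. 57 (2017), 55–78; arXiv:1503.05850.
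- [CC2] A. Calabri, C. Ciliberto, *Contractible curves on a rational surface*, arXiv:1611.02949.
- [CPW] I. Cheltsov, J. Park, J. Won, *Cylinders in singular del Pezzo surfaces*, Compos. Math. 152 (2016).
- [Do] I. Dolgachev, *Classical Algebraic Geometry*, Cambridge Univ. Press, 2012.
- [HZ] I. Hedén, S. Zimmermann, *The decomposition group of a line in the plane*, arXiv:1601.02725.
- [Ii] S. Iitaka, *Classification of reducible plane curves*, Tokyo J. Math. 11 (1988).
- [KeM] S. Keel, J. McKernan, *Rational curves on quasi-projective surfaces*, Mem. Amer. Math. Soc. 140 (1999).
- [KoM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge Univ. Press, 1998.
- [KuM] N. Mohan Kumar, M. P. Murthy, *Curves with negative self-intersection on rational surfaces*, J. Math. Kyoto Univ. 22 (1982/83).
- [Ma] Yu. I. Manin, *Cubic Forms*, North-Holland, 1974.
- [Me] M. Mella, *Cremona equivalence and log Kodaira dimension*, J. Math. Pures Appl. 204 (2025), 103793.
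- [Mi] M. Miyanishi, *Open Algebraic Surfaces*, CRM Monograph Series 12, Amer. Math. Soc., 2001.
- [MT] M. Miyanishi, S. Tsunoda, *Logarithmic del Pezzo surfaces of rank one with non-contractible boundaries*, Japan. J. Math. 10 (1984).
- [PP1] K. Palka, T. Pełka, *On the structure of open del Pezzo surfaces*, arXiv:2412.07458.
- [PP2] K. Palka, T. Pełka, *Classification of del Pezzo surfaces of rank one. I. Height 1 and 2. II. Descendants with elliptic boundaries*, arXiv:2412.21174.
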